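\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt\medskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\centerline{{\large\bf DEPLOYING ROBOTS WITH TWO OR MORE SENSORS}}
\smallskip
\centerline{{\large\bf IN STAR-FREE GRAPHS}}
\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $G$ be a connected graph of minimum degree at least two, other than eight known exceptions.
Abbas, Egerstedt, Liu, Thomas and Whalen showed that if $G$ has no induced $K_{1,6}$, then five types of sensors can be placed on $G$, two per vertex, so that every closed neighborhood contains all five.
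We prove that excluding $K_{1,7}$ is enough and that excluding $K_{1,8}$ is not.
For planar graphs no star needs to be excluded.
We also show that if $r\ge2$ is a power of two and $G$ has no induced $K_{1,4r-2}$, then $5r/2$ types can be placed with $r$ sensors per vertex.
Here $4r-2$ is best possible for $r=4$, and can never be replaced by $5r-1$.
This gives a quantitative form of the theorem of Chuet, Demaret, La and Pirot that $G$ has fractional domatic number at least $5/2$.
\end{abstract}

\section{Introduction}

Suppose that each robot in a network has room for $r$ sensors and can also read the sensors of its neighbors.
How many types of sensors can be deployed if every robot must have access to every type?
The answer depends on the communication graph.
When robots in the plane communicate within a fixed distance, that graph has no induced $K_{1,6}$, and this led Abbas, Egerstedt, Liu, Thomas and Whalen~\cite{AELTW} to study the question for graphs with an excluded star.
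In this paper we ask how large the excluded star may be.

Graphs are finite and simple, and a graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$.
As in~\cite{FYK}, an {\em $r$-configuration} on $G$ assigns an $r$-element set of colors to each vertex so that every color that is used appears in every closed neighborhood.
The largest number of colors in an $r$-configuration is denoted by $D_r(G)$.
Thus $D_1(G)$ is the domatic number of Cockayne and Hedetniemi~\cite{CH}, and $\sup_r D_r(G)/r$ is the {\em fractional domatic number}.

Let $C_4\cdot C_4$ be the union of two $4$-cycles with exactly one common vertex.
Let $G_1,G_2,G_3,G_4$ be obtained from the cycle $v_0v_1\ldots v_6v_0$ by adding the sets of chords
$$\{v_2v_5\},\qquad \{v_1v_5,v_2v_6\},\qquad \{v_0v_3,v_0v_4\},\qquad \{v_1v_5,v_2v_6,v_2v_5\},$$
respectively.
The eight graphs $C_4,C_7,C_4\cdot C_4,K_{2,3},G_1,\ldots,G_4$ are {\em exceptional}.
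We call a graph {\em ordinary} if it is connected, has minimum degree at least two, and is not exceptional.
Fujita, Yamashita and Kameda~\cite{FYK} obtained the bound $D_2(G)\ge5$ for cubic graphs, and it was extended in~\cite{AELTW} as follows.

\begin{theorem}[\cite{AELTW}]\label{thm:old}
Every ordinary $K_{1,6}$-free graph $G$ satisfies $D_2(G)\ge5$.
\end{theorem}

The same paper shows that the conclusion fails for $K_{1,9}$-free graphs, leaving the cases of $K_{1,7}$ and $K_{1,8}$ open.
Later Chuet, Demaret, La and Pirot~\cite{CDLP}, settling a conjecture from~\cite{GHMZ}, proved that every ordinary graph has fractional domatic number at least $5/2$.
In other words, $D_r(G)\ge5r/2$ for some $r$ depending on $G$.
They also showed that the ratio $5/2$ is best possible and that no single $r$ works for all graphs.
For star-free graphs of large minimum degree, see~\cite{CDLPZ}.

Our first result is about two sensors.
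We write $H^*$ for the graph obtained from $H$ by subdividing every edge exactly once.

\begin{theorem}\label{thm:two}
An ordinary graph $G$ satisfies $D_2(G)\ge5$ in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $G$ is $K_{1,7}$-free;
\item[{\rm(ii)}] $G$ is $K_{1,8}$-free and has no subgraph isomorphic to $K_5^*$;
\item[{\rm(iii)}] every graph $H$ such that $H^*$ is a subgraph of $G$ is $4$-colorable.
\end{itemize}
\end{theorem}

Case (ii) includes all ordinary $K_{1,8}$-free graphs with no cycle of length six.
Our second result covers stars of every size, and has Theorem~\ref{thm:old} as its case $r=2$.

\begin{theorem}\label{thm:many}
Let $r\ge2$ be a power of two.
Every ordinary $K_{1,4r-2}$-free graph $G$ satisfies $D_r(G)\ge5r/2$.
\end{theorem}

The next theorem limits how far these results can be extended.

\begin{theorem}\label{thm:sharp}
There exist
\begin{itemize}
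\item[{\rm(a)}] an ordinary bipartite graph $G$ of maximum degree seven and girth six with $D_2(G)<5$,
\item[{\rm(b)}] an ordinary graph $G$ of maximum degree $14$ with $D_4(G)<10$, and
\item[{\rm(c)}] for every even $r\ge2$, an ordinary graph $G$ of maximum degree $5r-2$ with $D_r(G)<5r/2$.
\end{itemize}
\end{theorem}

For even $r$, let $t(r)$ be the largest $t$ such that $D_r(G)\ge5r/2$ for all ordinary $K_{1,t}$-free graphs $G$.
A graph of maximum degree $d$ is $K_{1,d+1}$-free, and so
$$t(2)=7,\qquad t(4)=14,\qquad\mbox{and}\qquad 4r-2\le t(r)\le5r-2$$
for every power of two $r\ge2$.

We record two consequences.
Both use the inequality $D_{r+s}(G)\ge D_r(G)+D_s(G)$, obtained by combining configurations with disjoint sets of colors, and the fact that $D_1(G)\ge2$ when $G$ has no isolated vertex.

\begin{corollary}
If an ordinary graph $G$ is $K_{1,7}$-free or has no $K_5$ minor, then $D_r(G)\ge\lfloor5r/2\rfloor$ for all $r\ge1$.
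In particular, this holds for every ordinary planar graph.
\end{corollary}

\begin{pf}
If $H^*$ is a subgraph of $G$, then $H$ is a minor of $G$.
Graphs with no $K_5$ minor are $4$-colorable, by Wagner's theorem~\cite{Wag} and the Four Color Theorem~\cite{AH}.
So $D_2(G)\ge5$ in both cases by Theorem~\ref{thm:two}, and the two facts above complete the proof.
\end{pf}

\begin{corollary}\label{cor:frac}
Let $t\ge3$ and let $G$ be an ordinary $K_{1,t}$-free graph.
Then $D_q(G)\ge5q/2$ for some $q\le(t+1)/2$, and $D_r(G)>5r/2-(t+1)/4$ for all $r\ge1$.
\end{corollary}

\begin{pf}
Let $q\ge2$ be the least power of two with $4q-2\ge t$.
Then $q\le(t+1)/2$, and Theorem~\ref{thm:many} applies.
If $s$ is the remainder of $r$ modulo $q$, then $D_r(G)\ge5(r-s)/2+2s>5r/2-q/2$.
\end{pf}

Every graph is $K_{1,t}$-free for some $t$, so Corollary~\ref{cor:frac} implies the bound $5/2$ of~\cite{CDLP}.
It adds that a number of sensors linear in $t$ suffices, which is the right order of magnitude by Theorem~\ref{thm:sharp}(c).

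We use Theorem~\ref{thm:old} only for graphs of maximum degree at most five and for graphs on at most seven vertices.
We also take several ideas from its proof in~\cite{AELTW}: passing to a spanning subgraph with fewest edges, deleting paths and stars, orienting paths to decide which end they serve, and using four pairs with a common color.
Deletion of paths is central to~\cite{CDLP} as well.
The main new step is an extremal argument which, with no bound on the degrees, reduces the problem to labeling the vertices of degree at least three subject to pairwise constraints.

Section~\ref{sec:prelim} sets up those constraints and collects some extension lemmas.
Section~\ref{sec:special} carries out the reduction for graphs whose vertices of degree at least three are pairwise nonadjacent.
Section~\ref{sec:main} deduces Theorems~\ref{thm:two} and~\ref{thm:many}, and ends with the examples for Theorem~\ref{thm:sharp} and two open questions.

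\section{Preliminary lemmas}\label{sec:prelim}

Fix an integer $k\ge1$.
The {\em colors} are the elements of $[5k]=\{1,\ldots,5k\}$, and a {\em label} is a set of $2k$ colors.
For $k=1$ we abbreviate $\{i,j\}$ to $ij$.
Given an assignment of labels to the vertices of a graph, a vertex {\em misses} the colors that do not appear in its closed neighborhood, and it is {\em satisfied} if it misses none.
A graph $G$ is {\em $k$-configurable} if some labeling satisfies all its vertices; this is equivalent to $D_{2k}(G)\ge5k$.
Replacing each of five colors by $k$ new ones is called {\em blowing up}.
It shows that $1$-configurable graphs are $k$-configurable.

A sequence of labels is {\em good} if every three consecutive terms together contain all colors.
In a good sequence with at least three terms, consecutive terms are distinct.
Moreover, such a sequence stays good if a copy of its first three terms is placed in front of it.
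This operation, which we call {\em lengthening}, preserves the first two and the last two terms.

\begin{lemma}\label{lem:path}
Let $A$ and $B$ be labels.
If $\ell\ge3$, or if $\ell=2$ and $A=B$, then there is a good sequence $A,A_1,\ldots,A_\ell,B$.
\end{lemma}

\begin{pf}
First let $k=1$.
By symmetry we may take $A=12$ and $B\in\{12,13,34\}$.
For $\ell=2$ use $12,34,35,12$.
For $\ell=3,4,5$ the terms $A_1,\ldots,A_\ell$ are given in the table, and larger $\ell$ follow by lengthening.
$$
\begin{array}{c|c|c|c}
\hline
B & \ell=3 & \ell=4 & \ell=5\\ \hline
12 & 13,45,23 & 34,15,25,34 & 34,35,12,34,35\\
13 & 13,45,12 & 45,13,12,45 & 34,25,12,34,25\\
34 & 34,15,12 & 15,34,12,15 & 34,15,24,13,25\\ \hline
\end{array}
$$
For general $k$, write $|A\cap B|=j_1+\cdots+j_k$ with each $j_i\in\{0,1,2\}$.
Partition the colors into $k$ blocks of size five, where the $i$th block has $j_i$ colors from $A\cap B$ and $2-j_i$ colors from each of $A\setminus B$ and $B\setminus A$.
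Apply the case $k=1$ in each block and take unions term by term.
\end{pf}

A graph is {\em nearly $k$-configurable} if for each vertex $v$ there is a labeling that satisfies all other vertices and under which $v$ misses at most $2k$ colors.
Clearly $k$-configurable graphs have this property.
The next two lemmas are variants of lemmas in~\cite{AELTW}.

\begin{lemma}\label{lem:near}
The graphs $C_4$, $C_7$, $C_4\cdot C_4$ and $K_{2,3}$ are nearly $k$-configurable.
\end{lemma}

\begin{pf}
By blowing up we may assume $k=1$.
For a cycle, apply Lemma~\ref{lem:path} with $A=B=f(v)=12$; then $v$ sees at least three colors.

In $C_4\cdot C_4$, give the common vertex the label $12$, and label the rest of one cycle by $13,45,23$ in order.
Label the rest of the other cycle by $13,45,23$ if $v$ is the common vertex, by $12,13,45$ if $v$ is the first of these three vertices, and by $45,13,45$ if $v$ is the second.
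By symmetry this covers all cases.

In $K_{2,3}$, if $v$ has degree three, label the two sides by $12,34$ and $15,25,35$, with $12$ on $v$.
Otherwise label them by $12,13$ and $45,45,23$, with $23$ on $v$.
\end{pf}

\begin{lemma}\label{lem:join}
Let $H_1$ and $H_2$ be disjoint nearly $k$-configurable graphs.
Let $G$ be obtained by joining $x\in V(H_1)$ to $y\in V(H_2)$ by a path with $\ell\ge0$ new internal vertices.
Then $G$ is $k$-configurable.
\end{lemma}

\begin{pf}
There is a good sequence $A_0,\ldots,A_{\ell+1}$ with $A_0\cap A_1=A_\ell\cap A_{\ell+1}=\emptyset$.
For $\ell=0,1,2,3$ it is obtained by blowing up
$$(12,34),\quad(12,45,13),\quad(12,34,25,13),\quad(12,34,15,12,34),$$
and for larger $\ell$ by lengthening.
Label the path with this sequence.
Take a labeling of $H_1$ that satisfies every vertex other than $x$ and under which $x$ misses at most $2k$ colors.
Permute its colors so that $x$ has label $A_0$ and the colors it misses lie in $A_1$.
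Treat $H_2$ in the same way, using $A_{\ell+1}$ and $A_\ell$.
\end{pf}

A {\em branch vertex} is a vertex of degree at least three.
A graph is {\em reduced} if it has minimum degree at least two and no two branch vertices are adjacent.
The reduced exceptional graphs are the four graphs of Lemma~\ref{lem:near}.
A {\em thread} is a path whose ends are branch vertices and whose internal vertices have degree two, or a cycle with exactly one branch vertex, which then counts as both ends.
If a connected reduced graph is not a cycle, then its threads partition its edges.

A thread with distinct ends is {\em red} if it has one internal vertex, and {\em blue} if it has two.
The {\em skeleton} of a reduced graph is the pair $(R,B)$ of graphs on its branch vertices in which $xy\in E(R)$ if a red thread joins $x$ and $y$, and $xy\in E(B)$ if a blue thread does.
A pair may be an edge of both.
The {\em degree} of $x$ in $(R,B)$ is $\deg_R(x)+\deg_B(x)$.
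A labeling $f$ of the vertices of $(R,B)$ is {\em admissible} if
$$|f(x)\cap f(y)|\le k\ \mbox{ for }xy\in E(R),\qquad |f(x)\cap f(y)|\ge k\ \mbox{ for }xy\in E(B).$$
For $k=1$ this says that the ends of a red thread have distinct labels and the ends of a blue thread have intersecting labels.

\begin{lemma}\label{lem:nec}
If a reduced graph is $k$-configurable, then its skeleton has an admissible labeling.
\end{lemma}

\begin{pf}
Let $f$ satisfy every vertex, let $x,y$ be the ends of a thread, and let $i=|f(x)\cap f(y)|$.
If the thread is red, then its internal vertex carries the $k+i$ colors outside $f(x)\cup f(y)$, and so $i\le k$.
If it is blue, then each of the $5k-i$ colors outside $f(x)\cap f(y)$ appears on one of its two internal vertices, and so $i\ge k$.
\end{pf}

\section{A special case}\label{sec:special}

For every power of two $k\ge1$ we define a set $\cP_k$ of labels.
Let $\cP_1$ consist of all ten labels.
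For $k\ge2$, identify $4k$ of the colors with the points of a vector space $\Omega$ over the two-element field, and let $U$ be the set of the other $k$ colors.
Let $\cP_k$ consist of the $8k-2$ affine hyperplanes of $\Omega$; these are the nonconstant words of a Hadamard code.
If $X\in\cP_k$, then its {\em complement} $\overline X=\Omega\setminus X$ is in $\cP_k$, and every member of $\cP_k$ other than $X$ and $\overline X$ meets $X$ in exactly $k$ colors.
Thus for all $k$, any two members of $\cP_k$ share $0$, $k$ or $2k$ colors.

\begin{lemma}\label{lem:special}
Let $k\ge1$ be a power of two and let $G$ be an ordinary reduced graph.
If the skeleton of $G$ has an admissible labeling by members of $\cP_k$, then $G$ is $k$-configurable.
\end{lemma}

For $k=1$, Lemmas~\ref{lem:nec} and~\ref{lem:special} together characterize the ordinary reduced graphs with $D_2(G)\ge5$.

\medskip
\begin{pf}
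Let $G$ be a counterexample with as few vertices as possible.
By Theorem~\ref{thm:old} and blowing up, $G$ has a vertex of degree at least six.

Consider a connected subgraph $H$ of $G$ with minimum degree at least two and fewer vertices than $G$.
Then $H$ is reduced.
Every red or blue thread of $H$ is a thread of $G$, because each of its internal vertices is adjacent to a branch vertex.
So an admissible labeling for $G$ restricts to one for $H$, and we conclude that
\begin{itemize}
\item[$(*)$] every such $H$ is $k$-configurable or is one of $C_4$, $C_7$, $C_4\cdot C_4$, $K_{2,3}$.
\end{itemize}
Claims 1--3 use $(*)$ to restrict the threads of $G$.
Claim 4 gives a numerical condition under which an admissible labeling can be completed, and we then show that an extremal labeling meets this condition.

\claim{1} $G$ has no cut-edge.

\pfclaim{1}
A cut-edge lies in a thread with distinct ends.
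Deleting the internal vertices of that thread leaves two components of minimum degree at least two.
They are nearly $k$-configurable by $(*)$ and Lemma~\ref{lem:near}, so $G$ is $k$-configurable by Lemma~\ref{lem:join}, a contradiction. $\Box$

\claim{2} Every thread is red or blue, and no two red threads have the same ends.

\pfclaim{2}
Otherwise let $T$ be a thread that is neither red nor blue, or one of two red threads with the same ends.
Let $H$ be obtained from $G$ by deleting the internal vertices of $T$.
By Claim 1, $H$ is connected and has minimum degree at least two; note that if $T$ is a cycle, then its end cannot have degree three.
A labeling that satisfies all vertices of $H$ would extend to one that satisfies all vertices of $G$.
In the first case this follows from Lemma~\ref{lem:path}, and in the second we copy the label from the other red thread.

So $H$ is one of the four graphs in $(*)$.
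Since $G$ has a vertex of degree at least six, $H=C_4\cdot C_4$ and $T$ is a cycle through the vertex $w$ of degree four in $H$.
We now use five colors.
Give $w$ the label $12$, and label the rest of the two $4$-cycles of $H$ by $13,45,23$ and $14,35,24$.
Label $T$ with a good sequence from $12$ to $12$, given by Lemma~\ref{lem:path}.
Its second term is not $12$, so after permuting $3,4,5$ in this sequence we may assume that the second term contains $5$.
All vertices are then satisfied, and blowing up gives a contradiction. $\Box$

\claim{3} A branch vertex that is an end of no blue thread has degree at least four.

\pfclaim{3}
Suppose that $x$ has degree three and is an end of the red threads $xu_iy_i$ for $i=1,2,3$.
The vertices $y_i$ are distinct by Claim 2, so $H=G\setminus\{x,u_1,u_2,u_3\}$ has minimum degree at least two and has a vertex of degree at least five.
By Claim 1 every component of $H$ contains at least two of the $y_i$, and hence $H$ is connected.
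By $(*)$ some labeling $f$ satisfies all vertices of $H$.

The set $Z=[5k]\setminus f(y_1)$ has $3k$ elements.
For $i=2,3$ choose $Z_i\subseteq Z$ of size $2k$ containing $Z\cap f(y_i)$.
Then $|Z_2\cap Z_3|\ge k$, and we let $f(x)$ be obtained from $Z$ by removing $k$ elements of $Z_2\cap Z_3$.
Thus $f(x)$ is disjoint from $f(y_1)$ and shares at most $k$ colors with each of $f(y_2)$ and $f(y_3)$.
For $i=2,3$ we can therefore choose a label $f(u_i)$ that is disjoint from $f(x)$ and contains all colors outside $f(x)\cup f(y_i)$.
Finally, let $f(u_1)$ contain the $k$ colors outside $f(x)\cup f(y_1)$ and the $k$ colors outside $f(x)\cup f(u_2)$.
Now every vertex of $G$ is satisfied, a contradiction. $\Box$

\medskip
Let $f$ be an admissible labeling of the skeleton by members of $\cP_k$.
For a thread $T$ with ends $x,y$, define
$$S(x,T)=\begin{cases}[5k]\setminus(f(x)\cup f(y))&\mbox{if $T$ is red,}\\ f(y)\setminus f(x)&\mbox{if $T$ is blue.}\end{cases}$$
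These are colors that $T$ will always supply to $x$.
There are four types of threads.
$$
\begin{array}{c|c|c|c}
\hline
\mbox{type}&T&|f(x)\cap f(y)|&|S(x,T)|\\ \hline
1&\mbox{red}&k&2k\\
2&\mbox{red}&0&k\\
3&\mbox{blue}&k&k\\
4&\mbox{blue}&2k&0\\ \hline
\end{array}
$$
For a branch vertex $x$, let $S=S(x)$ be the union of the sets $S(x,T)$ over the threads at $x$, and let $n_i=n_i(x)$ be the number of those threads of type $i$.
Put
$$\sigma(x)=\begin{cases}|S|+n_4+\lfloor(n_2+n_3+n_4)/2\rfloor&\mbox{if }k=1,\\
|S|+kn_4+kn_2/2+k\lfloor(n_3+n_4)/2\rfloor&\mbox{if }k\ge2.\end{cases}$$

\claim{4} Some branch vertex $x$ has $\sigma(x)<3k$.

\pfclaim{4}
Let $T$ be a thread with ends $x,y$.
Suppose that $x$ {\em requests} a set $X$ of colors outside $f(x)$, and $y$ requests a set $Y$ of colors outside $f(y)$.
We wish to label and satisfy the internal vertices of $T$ so that the neighbor of $x$ carries $S(x,T)\cup X$ and the neighbor of $y$ carries $S(y,T)\cup Y$.
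This is possible in the following cases.
\begin{itemize}
\item Type 1, with $X=Y=\emptyset$.
Give the internal vertex the label $S(x,T)$.
\item Type 2, with $|X|+|Y|\le k$.
Give it a label containing $S(x,T)\cup X\cup Y$.
\item Type 3, with $|X|\le k$ and $Y=\emptyset$.
Split the $2k$ colors outside $f(x)\cup f(y)$ into sets $N_1,N_2$ of size $k$ with $X\cap N_2=\emptyset$.
Give the neighbor of $x$ the label $S(x,T)\cup N_1$, and the neighbor of $y$ the label $S(y,T)\cup N_2$.
\item Type 4, with $|X|\le2k$ and $|Y|\le k$.
Give the neighbor of $x$ a label $A\supseteq X$ disjoint from $f(x)$.
Give the neighbor of $y$ a label containing $Y$ and the $k$ colors outside $f(x)\cup A$.
\end{itemize}

Form a multigraph on the branch vertices whose edges are the threads of types 2, 3 and 4 if $k=1$, and the threads of types 3 and 4 if $k\ge2$.
Orient it so that each vertex of degree $d$ has in-degree at least $\lfloor d/2\rfloor$.
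(Join a new vertex to all vertices of odd degree and follow an Euler tour in each component.)
On each oriented thread let the head play the role of $x$ above.
If $k\ge2$, allow each end of a thread of type 2 to request $k/2$ colors.
Then every branch vertex $x$ may request at least $\sigma(x)-|S(x)|$ colors in total.
It needs only the $3k-|S(x)|$ colors outside $f(x)\cup S(x)$.
So if the claim failed, $G$ would be $k$-configurable. $\Box$

\medskip
Now choose $f$, among all admissible labelings by members of $\cP_k$, to maximize
$$\Phi=(\mbox{number of threads of type 2})+2\,(\mbox{number of threads of type 4}).$$
Let $x$ be a branch vertex with $\sigma(x)<3k$.
We say that a thread at $x$ {\em leads to} the label of its other end.
In each of the cases below we reach a contradiction, by showing that $\sigma(x)\ge3k$ or by relabeling $x$ so as to increase $\Phi$.

\medskip\noindent{\bf Case 1:} $k=1$ and $n_1\ge1$.
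Since $|S|\ge2$ and $\sigma(x)\le2$, we have $|S|=2$, $n_4=0$ and $n_2+n_3\le1$.
Hence $n_1\ge2$.
We may assume that $f(x)=12$ and $S=\{4,5\}$.
Then threads of type 1 at $x$ lead to $13$ or $23$, a thread of type 2 leads to $34$ or $35$, and a thread of type 3 leads to a label containing $4$ or $5$.
So relabeling $x$ by $45$ preserves admissibility.
At least two threads become type 2, and at most one ceases to be of type 2.
Thus $\Phi$ increases.

\medskip\noindent{\bf Case 2:} $k=1$ and $n_1=0$.
Here $n_2+n_3+n_4\ge3$ and $|S|+n_4\ge1$, and equality holds in both because $\sigma(x)\le2$.
So some thread at $x$ has type 2 or 3, which gives $|S|=1$ and $n_4=0$.
We may assume that $f(x)=12$ and $S=\{5\}$.
Then red threads at $x$ lead to $34$, and blue threads lead to $15$ or $25$.
By Claim 3 there is a blue thread at $x$, and by symmetry we may assume that it leads to $15$.
Relabeling $x$ by $15$ preserves admissibility, keeps the threads of type 2, and creates a thread of type 4.
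Thus $\Phi$ increases.

\medskip
From now on $k\ge2$.
Write $X=f(x)$ and $b=n_3+n_4$.
If a thread $T$ at $x$ leads to $Y$, then $S(x,T)=U\cup(\overline X\setminus Y)$ when $T$ is red, and $S(x,T)=\overline X\cap Y$ when $T$ is blue.
In particular,
\begin{equation}\label{eq:blue}
|S\cap\Omega|+kn_4\ge k\quad\mbox{if }b\ge1.
\end{equation}

\noindent{\bf Case 3:} $k\ge2$ and $b\ge2$.
If there is a red thread at $x$, then $U\subseteq S$, and (\ref{eq:blue}) gives $\sigma(x)\ge3k$.
So all threads at $x$ are blue.
Since $\sigma(x)\ge k+k\lfloor b/2\rfloor$, we have $b=3$, and then $|S|+kn_4<2k$.
This forces $n_4=0$.
Let a thread at $x$ lead to $Y$.
No thread at $x$ leads to $\overline Y$, for otherwise $\overline X\subseteq S$ and $|S|\ge2k$.
So relabeling $x$ by $Y$ preserves admissibility and increases $\Phi$.

\medskip\noindent{\bf Case 4:} $k\ge2$ and $b=1$.
There are at least two red threads at $x$, and (\ref{eq:blue}) gives $\sigma(x)\ge2k+kn_2/2$.
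Hence $n_2\le1$ and $n_1\ge1$.
Then $|S|\ge2k$, and so $n_4=0$.
Let the blue thread lead to $Y$.
No red thread at $x$ leads to $Y$, for otherwise $S=U\cup\overline X$ has size $3k$.
So relabeling $x$ by $Y$ preserves admissibility.
It increases $\Phi$ by at least $2-n_2>0$.

\medskip\noindent{\bf Case 5:} $k\ge2$ and $b=0$.
By Claim 3 we have $n_1+n_2\ge4$.
Since $\sigma(x)\ge k+kn_2/2$, we have $n_1\ge1$.
Then $|S|\ge2k$, and so $n_2\le1$.
No two threads at $x$ lead to complementary labels, for otherwise $S=U\cup\overline X$.
Therefore, if exactly $j\ge1$ threads at $x$ lead to a label $Y$, then relabeling $x$ by $\overline Y$ preserves admissibility and changes $\Phi$ by $j-n_2$.
The choice of $f$ gives $j=n_2=1$.

So the threads at $x$ lead to at least four distinct hyperplanes, one of which is $\overline X$.
Every color outside $X\cup S$ lies in all of them.
An affine subspace of $\Omega$ of codimension two lies in only three affine hyperplanes, so four distinct ones have at most $|\Omega|/8=k/2$ common points.
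Thus $|S|\ge5k/2$ and $\sigma(x)=|S|+k/2\ge3k$.
This last contradiction proves the lemma.
\end{pf}

\section{Main theorems}\label{sec:main}

It remains to find admissible labelings.
In the next lemma $R$ and $B$ are any two graphs on a common vertex set.

\begin{lemma}\label{lem:label}
For $k=1$, the pair $(R,B)$ has an admissible labeling in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] every vertex has degree at most six in $(R,B)$;
\item[{\rm(ii)}] every vertex has degree at most seven in $(R,B)$, and $R$ contains no $K_5$;
\item[{\rm(iii)}] $R$ is $4$-colorable.
\end{itemize}
For every power of two $k\ge2$, it has an admissible labeling by members of $\cP_k$ if
\begin{itemize}
\item[{\rm(iv)}] every vertex has degree at most $8k-3$ in $(R,B)$.
\end{itemize}
\end{lemma}

\begin{pf}
In case (iv) we label greedily.
A neighbor in $R$ with label $Y$ excludes only $Y$, a neighbor in $B$ with label $Y$ excludes only $\overline Y$, and $|\cP_k|=8k-2$.
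In case (iii), take a proper coloring $c$ of $R$ with colors $1,2,3,4$ and give each vertex $v$ the label $\{c(v),5\}$.

For (i) and (ii) we use induction on the number of vertices.
Suppose that $\deg_B(v)\le1$ for some $v$, and label the other vertices by induction.
Each neighbor of $v$ in $R$ excludes one label and each neighbor in $B$ excludes three.
At most nine of the ten labels are excluded, so $v$ can be labeled.
We may therefore assume that $B$ has minimum degree at least two.

Let $D$ be a maximal subset of $\{v:\deg_B(v)=2\}$ that is independent in $R$.
Every vertex outside $D$ has degree at least three in $B$, or has degree two in $B$ and an $R$-neighbor in $D$.
Hence $R\setminus D$ has maximum degree at most three in case (i), and at most four in case (ii).
So $R\setminus D$ has a proper coloring $c$ with colors $1,2,3,4$.
In case (i) it can be found greedily.
In case (ii) it exists by Brooks' theorem~\cite{Bro}, according to which a graph of maximum degree at most four with no $K_5$ subgraph is $4$-colorable.
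Give each $v\notin D$ the label $\{c(v),5\}$.

Let $K$ be a component of $B[D]$.
Its vertices have degree two in $B$, so at most two edges of $B$ leave $K$.
Give all vertices of $K$ one label, contained in $\{1,2,3,4\}$, that includes $c(v)$ for the outer end $v$ of each such edge.
The ends of every edge of $B$ now have intersecting labels.
The ends of every edge of $R$ have distinct labels, because $c$ is proper, $D$ is independent in $R$, and the color $5$ appears precisely outside $D$.
\end{pf}

Since Theorem~\ref{thm:many} for $r=2$ is Theorem~\ref{thm:old}, the following statement yields both Theorem~\ref{thm:two} and Theorem~\ref{thm:many}.

\begin{theorem}
Let $G$ be an ordinary graph.
Suppose that $k=1$ and $G$ satisfies one of the conditions of Theorem~\ref{thm:two}, or that $k\ge2$ is a power of two and $G$ is $K_{1,8k-2}$-free.
Then $G$ is $k$-configurable.
\end{theorem}

\begin{pf}
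An ordinary graph on at most seven vertices is $K_{1,6}$-free.
By Theorem~\ref{thm:old} and blowing up, we may thus assume that $G$ has at least eight vertices.
Among the spanning subgraphs of $G$ with minimum degree at least two, let $G'$ have the fewest edges.
Then $G'$ is reduced, since an edge between two branch vertices could be deleted.
Let $(R,B)$ be its skeleton.

\claim{1} If $t\ge4$ and $G$ is $K_{1,t}$-free, then every vertex has degree at most $t-1$ in $(R,B)$.

\pfclaim{1}
Suppose that $x$ is an end of $t$ red or blue threads of $G'$.
Among the $t$ neighbors of $x$ on these threads, some two, say $u$ and $v$, are adjacent in $G$.
They are not adjacent in $G'$, since then $xuvx$ would be a thread with equal ends.
As $x$ has degree at least four in $G'$, replacing $xu$ and $xv$ by $uv$ keeps the minimum degree at least two.
This contradicts the choice of $G'$. $\Box$

\medskip
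The graph $R^*$ is isomorphic to a subgraph of $G$.
Together with Claim 1, this shows that $(R,B)$ satisfies the corresponding hypothesis of Lemma~\ref{lem:label}, and so it has an admissible labeling by members of $\cP_k$.
By Lemma~\ref{lem:special}, every component of $G'$ is $k$-configurable or is one of the four graphs of Lemma~\ref{lem:near}.

If $G'$ is connected, then it has too many vertices to be exceptional, and so $G'$ and $G$ are $k$-configurable.
Otherwise all components of $G'$ are nearly $k$-configurable.
Start with one of them and attach the others one at a time, each by a single edge of $G$.
By Lemma~\ref{lem:join} with $\ell=0$, the graph obtained at each step is $k$-configurable.
The last one is a spanning subgraph of $G$.
\end{pf}

We turn to the examples.
Suppose that every vertex has degree at least three in $(R,B)$.
Replacing each edge of $R$ by a path of length two and each edge of $B$ by a path of length three gives a reduced graph $G(R,B)$ with skeleton $(R,B)$.
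By Lemma~\ref{lem:nec}, it is not $k$-configurable unless $(R,B)$ has an admissible labeling.
The graph $G(K_5,K_5)$ is the starting point of the $K_{1,9}$-free examples in~\cite{AELTW}.
The graphs below are all connected and have more than seven vertices, so they are ordinary.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:sharp}.}
(a) Let $R$ be the disjoint union of $K_2$ and $K_6$, and let $B$ be the complete bipartite graph between them.
Then $G(R,B)$ has $48$ vertices, maximum degree seven and girth six.
It is bipartite, because the paths within each clique have even length and the paths between the cliques have odd length.
An admissible labeling for $k=1$ would contain two distinct labels together with six distinct labels that meet both.
Up to symmetry the two labels are $12,13$ or $12,34$.
In the first case only $12,13,14,15,23$ meet both, and in the second only $13,14,23,24$ do.
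So no admissible labeling exists.

(b) Let $k=2$ and $R=B=K_8$, so that $G(R,B)$ has maximum degree $14$.
An admissible labeling consists of eight $4$-subsets of $[10]$, any two of which share exactly two colors.
The nonexistence of such a family follows from work of Deza~\cite{Dez} on equidistant codes; here is a direct argument.

Let $N$ be the $8\times10$ incidence matrix of the family, and let $d_j$ be the number of labels containing the color $j$.
Then $NN^T=2I+2J$, where $J$ is the all-ones matrix, and its inverse is $(I-J/9)/2$.
The matrix $N^T(NN^T)^{-1}N$ is an orthogonal projection, so its diagonal entries $(d_j-d_j^2/9)/2$ are at most one.
Hence $d_j\le3$ or $d_j\ge6$; call $j$ {\em heavy} in the latter case.
Every label $A$ has $\sum_{j\in A}d_j=4+7\cdot2=18$.
This sum would be at most $17$ if $A$ had at most one heavy color, and at least $19$ if it had three or more.
So each label has exactly two heavy colors, and the numbers $d_j$ of the heavy colors add up to $16$.
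It follows that there are just two heavy colors and that they lie in all eight labels.
The labels are then otherwise disjoint, which requires $18$ colors, a contradiction.

(c) Let $r=2k$ and $R=B=K_{5k}$, so that $G(R,B)$ has maximum degree $2(5k-1)=5r-2$.
An admissible labeling consists of $5k$ labels, any two of which share exactly $k$ colors.
We argue as in the proof of Fisher's inequality.
Subtract $2/5$ from every coordinate of their incidence vectors.
The resulting $5k$ vectors in $\mathbb{R}^{5k}$ have the positive definite Gram matrix $kI+(k/5)J$, so they are linearly independent.
But they are all orthogonal to the all-ones vector, a contradiction.
\enspace\vrule height5pt depth0pt width5pt

\bigskip
We leave two questions open.
First, the graph in (a) is not the only $K_{1,8}$-free example.
The same construction works with $K_3$ and $K_5$ in place of $K_2$ and $K_6$, because at most four labels meet each of three distinct labels when $k=1$.
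However, we do not know whether there are infinitely many ordinary $K_{1,8}$-free graphs with $D_2(G)<5$.
By Theorem~\ref{thm:two}(ii), each of them contains $K_5^*$.
Second, we have determined $t(r)$ only for $r=2$ and $r=4$.
For larger powers of two it lies between $4r-2$ and $5r-2$, and it would be interesting to know its exact value.

\end{document}
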